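# One lift, two models: a short proof of the Schäffer and Douglas forms of Andô's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sau proved that two commuting contractions have a commuting isometric lift of Schäffer type and, by a second construction, one of Douglas type. We obtain the first from two one-variable Schäffer isometries and one reflection, with no block-matrix verification and no dimension count. We obtain the second as the Wold decomposition of the first. As by-products, Sau's two families of lifts coincide up to unitary equivalence, and the construction has a two-sided unitary version.

## 1. Statements and background

For a contraction $X$, put $D_X=(I-X^*X)^{1/2}$ and $\mathcal D_X=\overline{\operatorname{ran}}\,D_X$. We regard a Hilbert space $\mathcal F$ as the constants in the Hardy space $H^2(\mathcal F)$. We write $M_\varphi$ for multiplication by $\varphi$, and $P^\perp=I-P$ for an orthogonal projection $P$. An operator $V$ on $K\supseteq H$ *lifts* an operator $X$ on $H$ if $V^*|_H=X^*$.

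Throughout, $T_1,T_2,T$ are contractions on an arbitrary Hilbert space $H$. Schäffer's minimal isometric lift of $T$ [12] is
$$V_S(h,x)=(Th,\ D_Th+zx)\qquad\text{on }H\oplus H^2(\mathcal D_T).$$
The main theorem of [11] is the following.

**Theorem A** (Sau [11, Theorem 2]). *The following are equivalent.*

**(P)** $T=T_1T_2=T_2T_1$.

**(A)** *There are a Hilbert space $\mathcal F$, a projection $P$ and a unitary $U$ on $\mathcal F$, an isometry $\Lambda:\mathcal D_T\to\mathcal F$, and commuting isometries $V_1,V_2$ on $H\oplus H^2(\mathcal F)$ lifting $T_1,T_2$, such that:*

- *on $H^2(\mathcal F)$, $V_1$ and $V_2$ are multiplication by the inner functions $\varphi=P^\perp U+zPU$ and $\psi=U^*P+zU^*P^\perp$;*
- *$\Pi_\Lambda^*V_1V_2\Pi_\Lambda=V_S$, where $\Pi_\Lambda=I_H\oplus M_\Lambda$.*

**(S)** *There are contractions $S_1,S_2$ on $H\oplus H^2(\mathcal D_T)$ lifting $T_1,T_2$, with $V_S^*|_H=S_1^*S_2^*|_H=S_2^*S_1^*|_H$, which act on $H^2(\mathcal D_T)$ as multiplication by contractive polynomials $\Phi,\Psi$ of degree at most one.*

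*In* (S) *one may take $\Phi=F_1+zF_2^*$ and $\Psi=F_2+zF_1^*$, where $F_1=\Lambda^*P^\perp U\Lambda$ and $F_2=\Lambda^*U^*P\Lambda$.*

Its companion uses Douglas's minimal isometric lift of $T$ [6]. Let $Q\ge0$ be given by $Q^2=\text{s-}\lim T^nT^{*n}$. Let $W$ be a unitary on a space $\mathcal R\supseteq QH$ such that
$$W^*Q=QT^*,\qquad \mathcal R=\bigvee_{n\ge0}W^nQH. \tag{1}$$
Thus $W^*$ is the minimal unitary extension of $Qh\mapsto QT^*h$, which is unique up to a unitary fixing $QH$. Douglas's lift is $V_D=M_z\oplus W$ on $H^2(\mathcal D_{T^*})\oplus\mathcal R$, with $H$ embedded by
$$\Pi_Dh=\sum_{n\ge0}z^nD_{T^*}T^{*n}h\ \oplus\ Qh .$$

**Theorem B** (Sau [11, Theorem 3]). *Condition* (P) *is also equivalent to each of the following.*

**(A′)** *There are a Hilbert space $\mathcal F_*$, a projection $P'$ and a unitary $U'$ on $\mathcal F_*$, commuting unitaries $W_1,W_2$ on $\mathcal R$, and an isometry $\tilde\Pi:H\to H^2(\mathcal F_*)\oplus\mathcal R$, such that the commuting isometries*
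$$V_1^D=M_{U'^*(P'^\perp+zP')}\oplus W_1,\qquad V_2^D=M_{(P'+zP'^\perp)U'}\oplus W_2$$
*satisfy $(V_1^D,V_2^D,V_1^DV_2^D)^*\tilde\Pi=\tilde\Pi(T_1,T_2,T)^*$. Equivalently, $(T_1,T_2,T)$ is unitarily equivalent to the compression of $(V_1^D,V_2^D,V_1^DV_2^D)$ to a joint co-invariant subspace.*

**(D)** *There are contractions $C_1,C_2$ on $H^2(\mathcal D_{T^*})\oplus\mathcal R$ and a joint co-invariant subspace for $(C_1,C_2,V_D)$ on which this triple compresses to a unitary copy of $(T_1,T_2,T)$, and on which $V_D$, $C_1C_2$ and $C_2C_1$ have the same compression.*

*One may take $W_1W_2=W$ and $\tilde\Pi=\Pi_\Gamma\Pi_D$, where $\Gamma:\mathcal D_{T^*}\to\mathcal F_*$ is an isometry and $\Pi_\Gamma=M_\Gamma\oplus I_{\mathcal R}$. With $G_1=\Gamma^*P'^\perp U'\Gamma$ and $G_2=\Gamma^*U'^*P'\Gamma$, one may take*
$$C_1=M_{G_1^*+zG_2}\oplus W_1,\qquad C_2=M_{G_2^*+zG_1}\oplus W_2 .$$

### Previous proofs

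The classical proof of Andô's theorem ([1], [13, §I.6]) pads two Schäffer isometries with zeros and regroups the coordinates in fours. It then corrects their failure to commute by a unitary obtained from a dimension count. Jana and Pal [9] recently removed the padding for strict contractions.

Das, Sarkar and Sarkar [5] proved the case $T^{*n}\to0$ strongly of Theorem B. Sau [11] proved both theorems in general. Ball and Sau [2, 3] developed the theory further, and showed that every minimal Andô lift has models of these types.

The most compact earlier proof of (P)⇒(A) that I know is Ghosh's version for $q$-commuting pairs [7, §2 and Theorem 3.1]. Like Sau's, it proves two defect identities and extends a partially defined isometry to a unitary. It then writes down two block matrices and checks, through four further identities, that they are isometric and commute.

For Theorem B, Sau makes a separate construction. It uses Douglas's factorization lemma, a unitary extension theorem derived from the Berger–Coburn–Lebow model [4], and two more intertwining identities.

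### What is new

1. **Theorem A without the verifications.** We build the whole lift in factored form, from factors that are visibly isometric. Commutativity takes one line, and the defect identities come out as consequences. The unitary is given by a closed formula, valid in every dimension. This also removes the padding, regrouping and dimension count of the classical proof.
2. **Theorem B without a second construction.** Wold's decomposition is the only theorem used. The operators $U',W_1,W_2$ are read off from the lift already built, and the intertwining relations hold automatically.
3. **Two by-products**, stated in Theorem C: an explicit matching of Sau's two families of lifts, and a Schäffer-type unitary dilation.

Several ingredients are classical or have appeared elsewhere. Inserting a unitary and its inverse between two non-commuting lifts is Andô's idea. The use of separate summands is implicit in the coordinates of [9] and in the factored symbols of [7]. Our reflection gives, up to signs, Halmos's unitary dilation [8] of a partial isometry. Step 1 of §3 is a short form of the Berger–Coburn–Lebow argument, and Ball and Sau [2, 3] also use Wold coordinates to model a given lift.

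## 2. Proof of Theorem A

### (P)⇒(A)

**Step 1: one shift for each contraction.** Write $D_i=D_{T_i}$ and $\mathcal D=\mathcal D_{T_1}\oplus\mathcal D_{T_2}$. For a Hilbert space $\mathcal E$, to be chosen in Step 2, put
$$\mathcal F_1=\mathcal D_{T_1},\qquad \mathcal F_2=\mathcal D_{T_2}\oplus\mathcal E,\qquad \mathcal F=\mathcal F_1\oplus\mathcal F_2=\mathcal D\oplus\mathcal E .$$
On $K=H\oplus H^2(\mathcal F)=H\oplus H^2(\mathcal F_1)\oplus H^2(\mathcal F_2)$ define
$$A_1(h,f,g)=(T_1h,\ D_1h+zf,\ g),\qquad A_2(h,f,g)=(T_2h,\ f,\ D_2h+zg).$$
These lift $T_1,T_2$, and they are isometries because $\|T_ih\|^2+\|D_ih\|^2=\|h\|^2$. Composing them, with $x=(f,g)$, gives
$$A_1A_2(h,x)=(Th,\ ah+zx),\qquad A_2A_1(h,x)=(Th,\ bh+zx), \tag{2}$$
where $a,b:H\to\mathcal D$ are
$$ah=(D_1T_2h,\ D_2h),\qquad bh=(D_1h,\ D_2T_1h).$$
Both products are isometries, so $a^*a=b^*b=D_T^2$.

**Step 2: a unitary with $Ua=b$.** Take $\mathcal E=\mathcal D$, so that $\mathcal F=\mathcal D\oplus\mathcal D$. Let $R=2P_{\mathcal M}-I$ be the reflection in
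$$\mathcal M=\overline{\{ah\oplus bh:h\in H\}}.$$
Since $a^*a=b^*b$, every vector $ah\oplus(-bh)$ is orthogonal to $\mathcal M$. Thus $R$ fixes $ah\oplus bh$ and negates $ah\oplus(-bh)$. Averaging gives $R(ah\oplus0)=0\oplus bh$. Hence
$$U=\begin{pmatrix}0&I\\ I&0\end{pmatrix}R$$
is a unitary on $\mathcal F$ with $Ua=b$.

**Step 3: the lift.** Put $\hat U=I_H\oplus M_U$. By (2), $\hat UA_1A_2=A_2A_1\hat U$. Define
$$V_1=A_1\hat U,\qquad V_2=\hat U^*A_2. \tag{3}$$
These are isometries lifting $T_1,T_2$, and
$$V_2V_1=\hat U^*A_2A_1\hat U=A_1A_2=V_1V_2 .$$

Let $P$ be the projection of $\mathcal F$ onto $\mathcal F_1$. On $H^2(\mathcal F)$, the operators $A_1,A_2$ multiply by $P^\perp+zP$ and $P+zP^\perp$, which are unitary for $|z|=1$. So $V_1,V_2$ multiply by the inner functions $\varphi,\psi$.

Finally, since $a^*a=D_T^2$, the rule $\Lambda D_Th=ah$ defines an isometry $\Lambda:\mathcal D_T\to\mathcal F$. By (2), $V_1V_2\Pi_\Lambda=\Pi_\Lambda V_S$. This proves (A).

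### (A)⇒(S)⇒(P)

Given (A), put $S_i=\Pi_\Lambda^*V_i\Pi_\Lambda$. Both $\Pi_\Lambda$ and its adjoint are the identity on $H$, so $S_i$ is a contraction lifting $T_i$. For $h\in H$,
$$V_S^*h=\Pi_\Lambda^*V_2^*V_1^*h=T_2^*T_1^*h=S_2^*S_1^*h .$$
The same holds with the indices exchanged, because $V_1$ and $V_2$ commute. On $H^2(\mathcal D_T)$, the operators $S_1,S_2$ multiply by the contractive polynomials $\Lambda^*\varphi\Lambda=F_1+zF_2^*$ and $\Lambda^*\psi\Lambda=F_2+zF_1^*$. This proves (S).

Condition (S) gives $T^*=T_1^*T_2^*=T_2^*T_1^*$, which is (P). ∎

**Remark.** Call a unitary $U$ on $\mathcal D\oplus\mathcal E$ a *twist* for $(T_1,T_2)$ if $Ua=b$. Steps 1 and 3 work for every $\mathcal E$ and every twist. The lower-left entries of $V_1$ and $V_2$ are $Pb=PU\Lambda D_T$ and $U^*P^\perp a=U^*P^\perp\Lambda D_T$. Hence (3) gives exactly Sau's matrices, for each of his choices of $U$.

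## 3. Proof of Theorem B

Compression to a joint co-invariant subspace is multiplicative, so each of (A′) and (D) implies (P).

Assume (P). Let $(V_1,V_2)$ be the pair (3), for any twist, and put $V=V_1V_2$. Let $\mathcal F_*=\ker V^*$, and let $E=\text{s-}\lim V^nV^{*n}$ be the projection onto $\bigcap_nV^nK$. Wold's theorem [13, §I.1] says that $EK$ reduces $V$, that $V|_{EK}$ is unitary, and that
$$\omega k=\sum_{n\ge0}z^n(I-VV^*)V^{*n}k\ \oplus\ Ek$$
is a unitary from $K$ onto $H^2(\mathcal F_*)\oplus EK$. It sends $V^n\xi$ to $z^n\xi$ for $\xi\in\mathcal F_*$. We compute the images of $V_1$, $V_2$ and $H$ under $\omega$.

**Step 1: the operators.** Put $N_i=\ker V_i^*$. We have $K=N_1\oplus V_1K=N_1\oplus V_1N_2\oplus VK$, and likewise with the indices exchanged. Therefore
$$\mathcal F_*=N_1\oplus V_1N_2=V_2N_1\oplus N_2. \tag{4}$$
Let $P'$ be the projection of $\mathcal F_*$ onto $V_2N_1$. Define a unitary on $\mathcal F_*$ by
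$$U'(x+V_1y)=V_2x+y\qquad(x\in N_1,\ y\in N_2).$$
The identities $V_1(V_2x+y)=V_1y+Vx$ and $V_2(x+V_1y)=V_2x+Vy$ say that, for $\xi\in\mathcal F_*$,
$$V_1\xi=U'^*P'^\perp\xi+VU'^*P'\xi,\qquad V_2\xi=P'U'\xi+VP'^\perp U'\xi. \tag{5}$$

Each $V_i$ commutes with $V$, so it leaves $EK$ invariant. The restrictions $W_i=V_i|_{EK}$ are commuting isometries with unitary product, hence are unitary. Applying $V^n$ to (5) now gives $\omega V_i\omega^*=V_i^D$.

**Step 2: the embedding.** Since $V$ lifts $T$, for $h\in H$ we have
$$\|(I-VV^*)h\|^2=\|h\|^2-\|T^*h\|^2=\|D_{T^*}h\|^2,\qquad \|Eh\|=\lim_n\|T^{*n}h\|=\|Qh\|.$$
So $\Gamma D_{T^*}h=(I-VV^*)h$ defines an isometry $\Gamma:\mathcal D_{T^*}\to\mathcal F_*$, and we may identify $Qh$ with $Eh$.

With this identification, $(EK,V|_{EK})$ satisfies (1). First, $V^*Eh=ET^*h$. Second, suppose $r\in EK$ is orthogonal to every $V^nEH=EV^nH$. Then $V^{*n}r\perp H$, that is, $V^{*n}r\in H^2(\mathcal F)$, for all $n\ge0$. Since $V=M_z$ on $H^2(\mathcal F)$,
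$$\|r\|=\|V^{*n}r\|=\|M_z^{*n}r\|\longrightarrow0 ,$$
so $r=0$.

We may therefore take $(\mathcal R,W)=(EK,V|_{EK})$, and then $W_1W_2=W$. The formula for $\omega$ gives $\tilde\Pi:=\omega|_H=\Pi_\Gamma\Pi_D$. The intertwining relations in (A′) restate that $V_1,V_2,V$ lift $T_1,T_2,T$. This proves (A′).

**Step 3: compression.** Put $C_i=\Pi_\Gamma^*V_i^D\Pi_\Gamma$. These are contractions of the stated form, and $V_D=\Pi_\Gamma^*V_1^DV_2^D\Pi_\Gamma$. Applying $\Pi_\Gamma^*$ to the relations in (A′) gives
$$(C_1,C_2,V_D)^*\Pi_D=\Pi_D(T_1,T_2,T)^* .$$
So (D) holds for the subspace $\operatorname{ran}\Pi_D$. ∎

## 4. Two by-products

Theorems A and B are now proved. This section is not needed for them.

Let $a_*,b_*$ be the maps $a,b$ formed from $(T_1^*,T_2^*)$. Put
$$\mathcal G_1=\mathcal D_{T_1^*},\qquad \mathcal G_2=\mathcal D_{T_2^*}\oplus\mathcal E,\qquad \mathcal G=\mathcal G_1\oplus\mathcal G_2.$$
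Sau builds his Douglas lift from a twist $U_*$ on $\mathcal G$ for $(T_1^*,T_2^*)$. In (A′) he takes $\mathcal F_*=\mathcal G$, $U'=U_*$, $P'=P_{\mathcal G_1}$ and $\Gamma D_{T^*}=a_*$. His $W_1,W_2$ are commuting unitaries with product $W$ that satisfy $W_i^*Q=QT_i^*$.

In [11, §4] the two lifts are not expected to be unitarily equivalent. The introduction of [2] suggests that they are unrelated even when one tries to match the unitaries. Sau also asks for a Schäffer-type *unitary* Andô dilation [11, §6.2(III)], and one is given under additional hypotheses in [10]. To my knowledge, the following statements have not appeared before.

**Theorem C.** *Assume* (P) *and fix $\mathcal E$.*

1. *Formula* (7) *below is a bijection between the twists $U$ for $(T_1,T_2)$ and the twists $U_*$ for $(T_1^*,T_2^*)$. The Schäffer lift built from $U$ and the Douglas lift built from $U_*$ are unitarily equivalent, by a unitary respecting the embeddings of $H$.*
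2. *For every twist, formula* (8) *below defines commuting unitaries $Y_1,Y_2$ on $H\oplus H^2(\mathcal F)\oplus H^2(\mathcal G)$ with $P_HY_1^mY_2^n|_H=T_1^mT_2^n$ for all $m,n\ge0$.*

*Proof.* We use the classical fact ([8], [13, Chapter I]) that for a contraction $X$ on $H$ the operator
$$\begin{pmatrix}X&D_{X^*}\\ D_X&-X^*\end{pmatrix}:H\oplus\mathcal D_{X^*}\to H\oplus\mathcal D_X$$
is unitary. It shows that
$$j_1x=(D_{T_1^*}x,\ -T_1^*x,\ 0),\qquad j_2(y\oplus e)=(D_{T_2^*}y,\ 0,\ (-T_2^*y)\oplus e)$$
define isometries $j_i:\mathcal G_i\to K$ with range $\ker A_i^*$. Note that $j_i^*h=D_{T_i^*}h$ for $h\in H$. As in (4),
$$\gamma(x,y)=j_1x+A_1j_2y,\qquad \gamma'(x,y)=A_2j_1x+j_2y$$
map $\mathcal G$ isometrically onto $\ker(A_1A_2)^*$ and $\ker(A_2A_1)^*$.

By (2), these kernels are the orthogonal complements of $A_1A_2H$ and $A_2A_1H$ in $H\oplus\mathcal F$. Hence
$$J(h,\xi)=A_1A_2h+\gamma\xi,\qquad J'(h,\xi)=A_2A_1h+\gamma'\xi$$
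are unitaries from $H\oplus\mathcal G$ onto $H\oplus\mathcal F$. For $h\in H$,
$$Jh=(Th,ah),\quad J'h=(Th,bh),\quad J^*h=(T^*h,b_*h),\quad J'^*h=(T^*h,a_*h). \tag{6}$$

*Part 1.* Consider the relation
$$(I\oplus U)\,J\,(I\oplus U_*)=J'. \tag{7}$$
If $U$ is a twist, then by (6) the unitary $J^*(I\oplus U^*)J'$ fixes $H$ pointwise. It therefore equals $I\oplus U_*$ for a unique unitary $U_*$, and (7) holds. Applying the adjoint of (7) to $h\in H$ gives $U_*a_*=b_*$.

Conversely, if $U_*$ is a twist, then $J(I\oplus U_*)J'^*$ fixes $H$ pointwise. This determines a unique unitary $U$ satisfying (7), and applying (7) to $h$ gives $Ua=b$. So (7) is a bijection. Restricted to $\mathcal G$, it reads $\hat U\gamma U_*=\gamma'$.

In §3 we have $N_1=j_1\mathcal G_1$ and $N_2=\hat U^*j_2\mathcal G_2$. The map $\alpha=\hat U^*\gamma'=\gamma U_*$ is an isometry of $\mathcal G$ onto $\ker V^*$, and
$$\alpha(x,y)=V_2j_1x+\hat U^*j_2y,\qquad \gamma(x,y)=j_1x+V_1\hat U^*j_2y .$$
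Thus the operator $U'$ of §3 satisfies $U'\gamma=\alpha$. It follows that
$$U'\alpha=\alpha U_*,\qquad P'\alpha=\alpha P_{\mathcal G_1},\qquad \alpha^*\Gamma D_{T^*}h=\alpha^*h=\gamma'^*h=a_*h .$$
So $\alpha$ identifies the data $(U',P',\Gamma)$ of §3 with Sau's.

Since $EK$ reduces $V_i$, our $W_i$ satisfy $W_i^*W^nQh=W^nQT_i^*h$. So do Sau's, and by (1) the two pairs are equal. Hence $\omega$, followed by this identification of coefficient spaces, is the required equivalence.

*Part 2.* On $K\oplus H^2(\mathcal G_1)\oplus H^2(\mathcal G_2)$ define the one-variable Schäffer unitaries
$$B_1(k,p,q)=(A_1k+j_1p(0),\ M_z^*p,\ q),\qquad B_2(k,p,q)=(A_2k+j_2q(0),\ p,\ M_z^*q).$$
They are unitary because $K=A_iK\oplus j_i\mathcal G_i$. With $u=(p,q)$,
$$B_1B_2(k,u)=(A_1A_2k+\gamma u(0),\ M_z^*u),\qquad B_2B_1(k,u)=(A_2A_1k+\gamma'u(0),\ M_z^*u).$$
Put $\Omega=\hat U\oplus M_{U_*^*}$. Since $\hat UA_1A_2=A_2A_1\hat U$ and $\hat U\gamma=\gamma'U_*^*$, we have $\Omega B_1B_2=B_2B_1\Omega$. Exactly as in (3), the unitaries
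$$Y_1=B_1\Omega,\qquad Y_2=\Omega^*B_2 \tag{8}$$
commute. They restrict to $V_1,V_2$ on $K$, so they dilate $(T_1,T_2)$. ∎

**The sizes of the coefficient spaces.** We also recover the sizes announced in the introduction of [11].

- If $\dim\mathcal D<\infty$, the isometry $ah\mapsto bh$ extends to a unitary on $\mathcal D$, so one may take $\mathcal E=0$.
- If $\mathcal D$ is separable and infinite-dimensional, the choice in §2 is $\mathcal E\cong\ell^2$.

Applying this to $(T_1^*,T_2^*)$ and using Theorem C(1) gives the corresponding sizes for $\mathcal F_*$. Without separability, $\ell^2$ need not suffice: if $T_1=0$ and $T_2$ is a shift of uncountable multiplicity, a twist must map $\ker T_2^*\oplus\mathcal E$ onto $\mathcal E$.

**Corollary** (Sau [11, Theorem 4]). *For any twists $U$ and $U_*$, matched or not, the triples $\Pi_\Lambda^*(V_1,V_2,V_1V_2)\Pi_\Lambda$ and $\Pi_\Gamma^*(V_1^D,V_2^D,V_1^DV_2^D)\Pi_\Gamma$ are unitarily equivalent.*

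*Proof.* By (3), the first triple involves $U$ only through $U\Lambda$, which is determined by $U\Lambda D_T=b$. It is therefore independent of $(\mathcal E,U)$, and we may take $U$ matched with $U_*$. The lifts $V_S$ and $V_D$ are minimal [6, 12]. Hence, in their respective models, $\operatorname{ran}\Pi_\Lambda$ and $\operatorname{ran}\Pi_\Gamma$ are the smallest closed subspaces that contain the copy of $H$ and are invariant under the product isometry. The unitary of Theorem C(1) thus maps one onto the other and intertwines the compressions. ∎
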